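# ASYMPTOTIC EXPANSIONS FOR SUMS OF BLOCK-VARIABLES UNDER SHARP MOMENT AND MIXING CONDITIONS

Claude

*Autonomous unpublished manuscript*

Edgeworth expansions of arbitrary order are proved for the joint law of a sum of weakly dependent random vectors and a sum of functions of their overlapping blocks. The block length may be any $\ell=o(n)$. The separate moment and exponential mixing assumptions of Lahiri (2007) are replaced by one integral condition on quantiles and mixing coefficients. The remainder is explicit, reduces to the classical one under independence, and covers test functions that grow as fast as the moments allow. Examples show that the resulting moment condition under exponential mixing, and the resulting polynomial mixing rate, cannot be improved. The case $\ell=1$ sharpens the theorem of Götze and Hipp.

**1. Introduction.** Let $\{X_i\}_{i\in\mathbb Z}$ be centered random vectors, not necessarily stationary, and let $Y_{in}=f_{in}(X_i,\dots,X_{i+\ell-1})$ be centered block-variables, where $\ell=\ell_n$. Put $b=\lceil n/\ell\rceil$. We study the $d$-dimensional vector
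$$S_n=\Big(\frac1{\sqrt n}\sum_{i=1}^nX_i',\ \frac1{\sqrt{n\ell}}\sum_{i=1}^nY_{in}'\Big)',\tag{1.1}$$
in which either component may be absent. Lag-window spectral estimators, block bootstrap variance estimators and Studentized means are built from such vectors. With $\ell=1$ and no second component, (1.1) is the ordinary sum treated by Götze and Hipp [7].

For an integer $s\ge3$, Lahiri [15, Theorem 2.1] expanded $Ef(S_n)$ with remainder $O(b^{-(s-2)/2}(\log n)^{-2})$. That theorem assumes exponential mixing, $\kappa\log n<\ell<\kappa^{-1}n^{1-\kappa}$, and bounded moments of the form $E\|W\|^s[\log(1+\|W\|)]^{2s^2}$ for the scaled block sums $W$. The function $f$ may grow like $\|x\|^{2\lfloor s/2\rfloor}$.

Theorem 2.1 below covers every $\ell=o(n)$ and growth of order $\|x\|^s$. It has the following consequences.

- Under exponential mixing, the factor $[\log(1+\|W\|)]^{2s^2}$ becomes $(1+\ell^{-1}\log_+\|W\|)^{s-1}$. The exponent $s-1$ is optimal for every $\ell$.
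- For $\ell\ge\kappa\log b$, probabilities of convex sets can be expanded with no logarithmic factor in the moment condition.
- With $p>s$ moments and $\ell\asymp n^\beta$, mixing at the rate $m^{-\gamma}$ suffices when $\gamma>(1-\beta)(s-1)p/(p-s)$. This threshold is optimal for every $\beta\in[0,1)$.
- Under the hypotheses of [15], the factor $(\log n)^{-2}$ improves to $(\log n)^{-2s^2}$.

Two difficulties arise at this level of generality. First, the moments are too few to differentiate the characteristic function as often as Fourier inversion in $\mathbb R^d$ requires. We discard the outcomes on which a long partial sum is large. The relevant error term then has bounded spectrum, so its derivatives are controlled by its values. Second, a polynomial mixing error is too large to integrate over the high frequencies. We use a Hilbert space covariance inequality along a Cantor-type tree to find one exceptional event that serves all frequencies.

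Section 2 states the main results, Section 3 gives the consequences and the examples, and Section 4 contains the proofs. We close this section with the related literature.

For independent summands see Bhattacharya and Ranga Rao [1] and Petrov [19]. Götze and Hipp [7] assumed $s+1$ moments. Lahiri [13] reduced this to $s$ moments with a logarithmic factor, and later treated polynomial mixing [14] and Studentized statistics [16]. Harris chains are covered by Malinovskii [18] and Jensen [10], and models with spectral structure by Fernando and Liverani [6] and Hafouta [8]. Sharp low-order results for Bernoulli shifts appear in Jirak, Wu and Zhao [12] and Jirak [11].

Our integral condition is of the type introduced by Doukhan, Massart and Rio [5]; see also Rio [20]. Dedecker and Rio [3] used the case $s=3$ for the mean central limit theorem. For real-valued sums, Liu and Austern [17] obtained smooth-function expansions and optimal Wasserstein rates above the same polynomial threshold as ours with $\beta=0$. Their results do not give expansions for nonsmooth $f$.

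**2. Main results.** Put $\sigma=(n/\ell)^{1/2}$ and
$$W_j=\sum_{i=(j-1)\ell+1}^{j\ell\wedge n}(\ell^{-1/2}X_i',\ \ell^{-1}Y_{in}')',\qquad 1\le j\le b,$$
so that $S_n=\sigma^{-1}\sum_jW_j$. The theorems use only this representation and hold for any centered array $\{W_j\}$.

As in [7, 15], let $\{\mathcal D_i\}_{i\in\mathbb Z}$ be auxiliary $\sigma$-fields. For $A\subset\mathbb Z$, let $\mathcal F_A$ be generated by the $\mathcal D_i$ with $\lceil i/\ell\rceil\in A$. Define
$$\alpha(m)=\sup\{|P(A\cap B)-P(A)P(B)|:A\in\mathcal F_{(-\infty,k]},\ B\in\mathcal F_{[k+m,\infty)},\ k\in\mathbb Z\},$$
$$\delta(m)=\max_jE\|W_j-E(W_j\mid\mathcal F_{[j-m,j+m]})\|,$$
$$\theta(m)=1\wedge\Big[\alpha(\lceil m/3\rceil)+\sum_{k\ge\lfloor m/3\rfloor}\delta(k)\Big],\qquad1\le m<b,$$
with $\theta(0)=1$ and $\theta(m)=0$ for $m\ge b$. For $0<u<1$ and an interval of integers $I\subset[1,b]$, set
$$D(u)=\min\{m:\theta(m)\le u\},\qquad Q_I(u)=\inf\Big\{x\ge1:\frac1{|I|}\sum_{j\in I}P(\|W_j\|>x)\le u\Big\},$$
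and $R_I=DQ_I$. All these quantities depend on $n$. The remainder in the expansion will be
$$L_n=b^{-(s-2)/2}\max_I\int_0^1R_I^{s-1}Q_I\min\{1,R_I/\sqrt b\}\,du.\tag{2.1}$$
A family $a_n(m)$ is *rapidly decreasing* if $\sup_{n,m}m^ka_n(m)<\infty$ for every $k$.

CONDITIONS. There are an integer $s\ge3$ and constants $\kappa\in(0,1)$ and $\rho<\infty$ such that the following hold for all large $n$.

A.1. $b\to\infty$, and the eigenvalues of $\Xi_n=\operatorname{Cov}(S_n)$ are at least $\kappa$.

A.2. $\max_I\int_0^1R_I^{s-1}Q_I\,du\le\rho$.

A.3. $\delta(m)$ is rapidly decreasing.

A.4. The supremum of
$$E\big|P(A\mid\mathcal F_{[k,r]^c})-P(A\mid\mathcal F_{[i-m,j+m]\setminus[k,r]})\big|$$
over $1\le i<k<r<j$ and $A\in\mathcal F_{[i,j]}$ is rapidly decreasing in $m$.

A.5. There are $a\ge(s-1)/4$, integers $m_n\ge1$ and numbers $d_n\ge1$ such that
$$E\Big|E\Big(\exp\Big(\iota t'\sum_{i=1}^bW_i\Big)\Bigm|\mathcal F_{[j-m_n,j+m_n]^c}\Big)\Big|\le1-\kappa\tag{2.2}$$
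for $b/4\le j\le3b/4$ and $d_n\le\|t\|\le b^a$, where $\iota=\sqrt{-1}$. Moreover, $\lambda_n=d_n^2m_n$ satisfies $\lambda_n\le b^{1-\kappa}$ and
$$\lambda_n^{1+d/2}\,\theta(\lfloor b^{1-\kappa/2}/\lambda_n\rfloor)\le b^{-(s-1)/2-\kappa}.\tag{2.3}$$

Conditions A.3–A.5 weaken the approximation, Markov and Cramér conditions of [15]. No lower bound on the variances of partial sums is needed. Inequality (2.3) is automatic if $\theta$ is rapidly decreasing. It also follows from A.2, for small $\kappa$, if $\lambda_n=O(b^c)$ with $c<(s-1)/(2s+d)$; see (4.1). In particular, for $\ell=1$ and under A.2 and A.3, the Cramér condition of [7] implies A.5 with $\lambda_n$ bounded. Our optimality claims concern moments and mixing; we make none for A.3–A.5.

Under A.2, $b^{-(s-1)/2}\le L_n\le\rho b^{-(s-2)/2}$. Write $\bar W_j=1\vee\|W_j\|$. For independent summands one can take $D\equiv1$, and then
$$L_n=b^{-(s-2)/2}\max_jE\big[\bar W_j^s\min\{1,\bar W_j/\sqrt b\}\big].$$
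This is the form of the remainder in Osipov's theorem; see [19, Chapter VI].

Let $\mathcal K_r$ denote the $r$th cumulant. Define polynomials $P_{r,n}$ by
$$\exp\Big(\sum_{r=3}^s\frac{\iota^r}{r!}(u\sigma)^{r-2}\mathcal K_r(t'S_n)\Big)=1+\sum_{r\ge1}u^rP_{r,n}(t).$$
The Edgeworth measure $\Psi_{s,n}$, the same as in [15], has Fourier transform
$$\hat\Psi_{s,n}(t)=e^{-t'\Xi_nt/2}\Big[1+\sum_{r=1}^{s-2}\sigma^{-r}P_{r,n}(t)\Big].$$
For a signed measure $\nu$ and a Borel function $f$, put
$$\|\nu\|_s=\int(1+\|x\|^s)\,d|\nu|,\quad M_f=\sup_x\frac{|f(x)|}{1+\|x\|^s},\quad\omega_f(x;r)=\sup_{\|y\|<r}|f(x+y)-f(x)|.$$

THEOREM 2.1. *Assume A.1–A.5. Let $U$ be independent of $S_n$, with a fixed even $C^\infty$ density supported in the open unit ball. There is a constant $C$ such that, for all large $n$,*
$$\|\mathcal L(S_n+b^{-a}U)-\Psi_{s,n}\|_s\le CL_n,\tag{2.4}$$
*and, simultaneously for all Borel $f$ with $M_f<\infty$,*
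$$\Big|Ef(S_n)-\int f\,d\Psi_{s,n}\Big|\le CM_fL_n+\int\omega_f(x;b^{-a})\,|\Psi_{s,n}|(dx).\tag{2.5}$$

The measure $|\Psi_{s,n}|$ is dominated by a multiple of a fixed normal law. Hence, by [1, Corollary 3.2], the error is $O(L_n+b^{-a})$ uniformly over convex Borel sets.

REMARK. The oscillation term in [15] is that of $f/(1+\|x\|^{s_0})$, where $s_0=2\lfloor s/2\rfloor$, integrated against the limiting normal law. The weight cannot be divided out in this way in general. The conditions allow $S_n$ to be carried by a Lebesgue null set. One may then take $f$ to be $1+\|x\|^{s_0}$ on the part of that set in a distant ball, and zero elsewhere. This is why (2.5) uses the oscillation of $f$ itself.

The next result corresponds to Theorems 2.2–2.4 of [15]. It needs neither the Cramér condition nor the Markov condition.

THEOREM 2.2. *Assume A.1 and A.2.*

(i) *For all large $n$ and all $x\ge1$,*
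$$E(1+\|S_n\|^s)\mathbb 1(\|S_n\|>x)\le CL_n+C\int_{\|y\|>x-1}(1+\|y\|^s)\,|\Psi_{s,n}|(dy).$$

(ii) *Suppose that $\theta$ is rapidly decreasing. Let $f\in C^{s-1}(\mathbb R^d)$ have $M_f<\infty$ and derivatives of polynomial growth up to order $s-1$. Then, for every $\eta>0$,*
$$Ef(S_n)-\int f\,d\Psi_{s,n}=O(L_n+b^{-(s-1)/2+\eta}).$$

**3. Applications.**

3.1. *Exponential mixing.* Suppose that, for some constants $C,c,m_0>0$,
$$\theta(m)\le Ce^{-cm\ell},\qquad m\ge m_0.\tag{3.1}$$
For every $\ell\ge1$, this follows from the exponential approximation and mixing conditions C.3 and C.4 of [15]. Put $\Gamma_j=\bar W_j(1+\ell^{-1}\log\bar W_j)$.

COROLLARY 3.1. (i) *If (3.1) holds and $\sup_{n,j}E\bar W_j\Gamma_j^{s-1}<\infty$, then A.2 holds and*
$$L_n\le Cb^{-(s-2)/2}\max_jE\big[\bar W_j\Gamma_j^{s-1}\min\{1,\Gamma_j/\sqrt b\}\big].$$
*In particular, $L_n=o(b^{-(s-2)/2})$ if the variables $\bar W_j\Gamma_j^{s-1}$ are uniformly integrable.*

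(ii) *The hypotheses of [15, Theorem 2.1] imply A.1–A.5, with $L_n=O(b^{-(s-2)/2}(\log n)^{-2s^2})$.*

For long blocks, the remaining logarithm only matters for extremely large values of $W_j$. Project $W_j$ onto the ball of radius $b^2$ and recenter it. Call the result $W_j^*$, and let $\Psi^*_{s,n}$ be the corresponding expansion.

COROLLARY 3.2. *Assume (3.1), A.1 and A.3–A.5 with $a>(s-2)/2$. If $\ell\ge\kappa\log b$ and the $\|W_j\|^s$ are uniformly integrable, then*
$$P(S_n\in A)=\Psi^*_{s,n}(A)+o(b^{-(s-2)/2})$$
*uniformly over convex Borel sets $A$.*

3.2. *Polynomial mixing.* Suppose that
$$\theta(m)\le C(m\ell)^{-\gamma},\qquad m\ge m_0.\tag{3.2}$$
This holds if the $\mathcal D_i$ are strongly mixing at rate $O(m^{-\gamma})$ and C.3 of [15] is satisfied.

COROLLARY 3.3. *Let $\ell\asymp n^\beta$ with $0\le\beta<1$, and let $\sup_{n,j}E\|W_j\|^p<\infty$ for some $p>s$. If (3.2) holds with*
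$$\gamma>\gamma_c:=(1-\beta)\frac{(s-1)p}{p-s},$$
*then A.2 holds and $L_n=O(b^{-(s-2)/2-\eta})$ for some $\eta>0$.*

3.3. *Sharpness.* Both examples use rare long runs, as do those of Davydov [2] and of [5]. The $G_i$ are standard normal, the $\xi$'s are symmetric with values in $\{0,\pm1\}$, and all of these variables are independent.

In both examples $\delta\equiv0$. The two conditional probabilities in A.4 coincide, since each integrates out exactly the variables that occur only inside $[k,r]$. The Gaussian terms give A.1 and (2.2), with $m_n=d_n=1$. Inequality (2.3) follows from the stated mixing rates.

EXAMPLE 3.1 (*Arbitrary block lengths*). Let $P(\xi_k\ne0)=\pi_k$. Let $\mathcal D_i$ be generated by $G_i$ and those $\xi_k$ with $1\le i\le2^k$, and let $X_i$ be a centered real variable generating $\mathcal D_i$. A past and a future at distance $m$ are independent on the event that their shared $\xi_k$ vanish. The mixing rate is therefore $O(\sum_{2^k>m}\pi_k)$.

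For $2^{k-1}<n\le2^k$, put
$$Y_{in}=\sqrt\ell\,G_i+g_n\xi_k,\qquad g_n^s=\pi_k^{-1}b^{1-s},$$
and keep only the second component of (1.1). Then $S_n=Z+\sigma g_n\xi_k$ with $Z$ standard normal. In the two cases below, $g_n\to\infty$ and $E|S_n|^s=O(1)$. For $f(x)=(|x|-b^{1/4})_+^s$, both integrals in (2.5) are thus smaller than every power of $1/b$, whereas
$$Ef(S_n)\ge c\pi_k(\sigma g_n)^s\ge c'b^{-(s-2)/2}.$$
So the remainder is not $o(b^{-(s-2)/2})$.

(a) Take $\pi_k=\exp(-2^k)$ and any $\ell=o(n)$. Then (3.1) holds. For $0\le v<s-1$, the variables $\bar W_j^s(1+\ell^{-1}\log\bar W_j)^v$ are uniformly integrable, because their expectation on $\{\xi_k\neq0\}$ is $O(b^{1-s+v})$. Hence the exponent $s-1$ in Corollary 3.1 cannot be lowered.

(b) Take $\pi_k=2^{-k\gamma_c}$ and $\ell\asymp n^\beta$. Then $\pi_kg_n^p\asymp1$, and (3.2) holds with $\gamma=\gamma_c$. Hence the strict inequality in Corollary 3.3 is necessary.

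EXAMPLE 3.2 (*A fixed stationary sequence*). Let $\ell=1$, $P(\xi_{i,m}\ne0)=\pi_m$, and
$$X_j=G_j+\sum_{m\ge1}g_m\sum_{j-m<i\le j}\xi_{i,m},\qquad S_n=n^{-1/2}\sum_{j=1}^nX_j.$$
Let $\mathcal D_j$ be generated by the variables appearing in $X_j$. The mixing rate at lag $k$ is $O(\sum_{m>k}m\pi_m)$. For $v\geq0$, the function $F(x)=(1+x)^p\log^v(e+x)$ satisfies $F(x+y)\le F(x)F(y)$. So $EF(|X_0|)<\infty$ whenever $\sum m\pi_mF(g_m)<\infty$.

If $\sum\pi_m(mg_m)^2<\infty$, then $S_n$ is a sum of independent symmetric terms with bounded total variance. For each $m\le n/2$, at least $n/2$ of these terms have the form $n^{-1/2}mg_m\xi_{i,m}$. Lévy's inequality for the largest term gives, for large $n$ and $x\ge\log n$,
$$P(|S_n|>x)\ge\frac n8\sum_{m\le n/2}\pi_m\mathbb 1(mg_m>x\sqrt n).$$

(a) Take $\pi_m=e^{-m}$ and $g_m^s=e^mm^{-s-1}$. Mixing is exponential, and $E|X_0|^s\log^v(e+|X_0|)<\infty$ for all $v<s-1$. Nevertheless $E(|S_n|-\log n)_+^s\ge cn^{-(s-2)/2}\log n$.

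(b) Take $\gamma$ slightly below $(s-1)p/(p-s)$, $\pi_m=m^{-\gamma-2}$, and $g_m=m^v$ with $v$ slightly below $\gamma/p$. Then $E|X_0|^p<\infty$, the mixing rate is $O(m^{-\gamma})$, and $s'=(\gamma+1)/(1+v)$ lies in $(2,s)$. We get $P(|S_n|>\log n)\ge cn^{1-s'/2}(\log n)^{-s'}$. Below the threshold, the expansion therefore fails even for the distribution function.

**4. Proofs.** Throughout, $n$ is large, and $C,c$ are positive constants not depending on $n$. A quantity is *negligible* if it is $O(b^{-k})$ for every $k$. Conditions A.1 and A.2 are in force in all the lemmas. Write
$$\mu=\mathcal L(S_n),\quad\Psi=\Psi_{s,n},\quad L=L_n,\quad Q_j=Q_{\{j\}},\quad\epsilon=\frac{\kappa}{8s+2d},\quad T_0=b^\epsilon,$$
$$\Sigma_I=\sum_{j\in I}W_j,\qquad H_I(t)=Ee^{\iota t'\Sigma_I},\qquad p_I(t)=\sum_{r=2}^s\frac{\iota^r}{r!}\mathcal K_r(t'\Sigma_I).$$

We begin with three elementary facts. First, $D>m$ on $(0,\theta(m))$, so A.2 and monotonicity give
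$$\theta(m)\le\rho m^{1-s},\qquad\alpha(m)\le Cm^{1-s},\qquad1\le m\le b.\tag{4.1}$$

Second, let $F$ and $G$ be complex functions of $(W_i)_{i\le k}$ and $(W_i)_{i\ge k+m}$, respectively. Suppose they are bounded by 1 and 1-Lipschitz in each argument. Then
$$|EFG-EF\,EG|\le16\,\theta(m).\tag{4.2}$$
To see this, replace $W_{k-i}$ and $W_{k+m+i}$, $i\ge0$, by their conditional expectations of radius $\lfloor m/3\rfloor+i$. Then apply the covariance inequality for bounded strongly mixing variables.

Third, let $v\ge0$ be nonincreasing and let $g\ge0$ be continuous and nondecreasing. Then
$$\sum_{j\in I}\int_0^1v\,g(Q_j)\,du\le|I|\int_0^1v\,g(Q_I)\,du.\tag{4.3}$$
It suffices to take $v=\mathbb 1_{(0,y)}$. In that case the $j$th integral equals $\inf_x\{yx+E(g(\bar W_j)-x)_+\}$, which is concave in the law of $\bar W_j$.

Fix a unit vector $e$. For $M\in[1,\infty]$ put $V_j^M=(-M)\vee(e'W_j\wedge M)$. For $\mathbf j=(j_1,\dots,j_r)$, let $\mathcal K^M(\mathbf j)$ be the joint cumulant of $V_{j_1}^M,\dots,V_{j_r}^M$. The *gap* of $\mathbf j$ is the largest difference between consecutive entries after sorting.

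LEMMA 4.1. (i) *Let $r\ge2$, with $r\le s$ if $M=\infty$. For any interval $J$ and integer $q\ge0$,*
$$\sum_{\mathbf j\in J^r,\ \mathrm{gap}\ge q}|\mathcal K^M(\mathbf j)|\le C_r\sum_{j\in J}\int_0^{\theta(q)}(D\wedge|J|)^{r-1}(Q_j\wedge M)^r\,du.$$

(ii) *For $r\le s$, $\ |\mathcal K^\infty(\mathbf j)-\mathcal K^M(\mathbf j)|\le C\sum_{i=1}^rE\|W_{j_i}\|^r\mathbb 1(\|W_{j_i}\|>M)$.*

PROOF. Let $1\le y\le M$, and let $\pi\in(0,1]$ bound the probability of $A=\{V^y_{j_i}\ne V^M_{j_i}\text{ for some }i\}$. Put $x=\sum_i\int_0^\pi(Q_{j_i}\wedge M)^r du$. Then $E|V^M_{j_i}|^r\mathbb 1_A\le x$ and $E|V^M_{j_i}|^r\le x/\pi$. By Hölder's inequality, a mixed moment of order $k\le r$ is at most $(x/\pi)^{k/r}$ in modulus. It changes by at most $2\pi(x/\pi)^{k/r}$ when $M$ is replaced by $y$. Hence
$$|\mathcal K^M(\mathbf j)-\mathcal K^y(\mathbf j)|\le Cx.\tag{4.4}$$
Part (ii) follows by using the levels $\infty$ and $M$ with $\pi=P(A)$. Indeed, $\int_0^\pi Q_j^r\,du\le\pi M^r+E\|W_j\|^r\mathbb 1(\|W_j\|>M)$, and $\pi M^r$ is at most the sum in (ii).

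For (i), let $\mathbf j$ have gap $m$. We claim that
$$|\mathcal K^M(\mathbf j)|\le C\sum_i\int_0^{\theta(m)}(Q_{j_i}\wedge M)^r\,du.$$
If $\theta(m)=1$, this is Hölder's inequality. Otherwise take $\vartheta\in(\theta(m),1)$ and $y=M\wedge\max_iQ_{j_i}(\vartheta)$, so that $P(A)\le r\vartheta$. By (4.2), each mixed moment of order $k$ of the $V^y_{j_i}$ factorizes across the gap up to $Cy^k\vartheta$. A joint cumulant of two independent groups vanishes, so $|\mathcal K^y(\mathbf j)|\le Cy^r\vartheta$. Now use (4.4) and let $\vartheta\downarrow\theta(m)$.

Finally, at most $C(m+1)^{r-2}$ tuples of gap $m$ contain a given index, and $u<\theta(m)$ means $m<D(u)$. Summing over $m$ proves (i). □

In particular,
$$|\mathcal K_r(t'\Sigma_J)|\le C|J|\,\|t\|^r,\qquad2\le r\le s.\tag{4.5}$$
So $\Xi_n$ and the coefficients of the $P_{r,n}$ are bounded.

The next lemma is a factorization in the spirit of Heinrich [9] and Tikhomirov [21]. Cut an interval $I$ into consecutive pieces $B_1,\dots,B_N$ of length $h$, the last possibly shorter, and put $B_k=\emptyset$ for $k\le0$. Fix an integer $K\ge s$ and let $w=4K$. The sets $J_k=B_{k-w}\cup\dots\cup B_k$ and $J_k\setminus B_k$ are called *windows*. For a function $F$ of intervals, put
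$$\Delta F=\sum_{k=1}^N[F(J_k)-F(J_k\setminus B_k)].$$
If $F(J)$ is a sum over $\mathbf j\in J^r$, then $\Delta F$ is the sum over those tuples whose first and last pieces are at most $w$ apart. For $r\le s$, these include all tuples of gap less than $h$.

LEMMA 4.2. *Let $\zeta_k$ be a complex function of $(W_j)_{j\in B_k}$, bounded by 1 and 1-Lipschitz in each argument, with $E|\zeta_k-1|\le\eta$. Set $\zeta_k=1$ for $k\le0$, $z(J)=E\prod_{B_k\subset J}\zeta_k$, and $E_0=|I|h^{-1}(\theta(h)+\eta^K)$. If $\eta$ and $E_0$ are at most a constant $c_K$, then*
$$|z(I)-\exp(\Delta\log z)|\le C_KE_0.$$

PROOF. The case $N=1$ is an identity, so assume $2\le N\le2|I|/h$. Write $z_{i,k}=E\zeta_i\cdots\zeta_k$ and $\eta_1=\theta(h)+\eta^K$. We first show that
$$z_{i,k}\,z_{k-w,k-1}-z_{i,k-1}\,z_{k-w,k}=O(\eta_1),\qquad i\le k-w.\tag{4.6}$$
Put $F=\zeta_i\cdots\zeta_{k-w-1}$ and $y_A=\prod_{l\in A}(\zeta_l-1)$. The left side of (4.6) equals
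$$\sum_{A,B\subset[k-w,k-1]}\big[E(Fy_A\zeta_k)\,Ey_B-E(Fy_A)\,E(y_B\zeta_k)\big].$$

If $A\cup B=[k-w,k-1]$, one of the two sets contains $K$ pairwise nonadjacent indices. By (4.2), the corresponding $E|y_A|$ or $E|y_B|$ is $O(\eta_1)$.

Otherwise split $A=A^-\cup A^+$ and $B=B^-\cup B^+$ at the first index missing from $A\cup B$. By (4.2), the first product is
$$E(Fy_{A^-})\,E(y_{A^+}\zeta_k)\,Ey_{B^-}\,Ey_{B^+}+O(\theta(h)).$$
The second product for the pair $(A^-\cup B^+,\,B^-\cup A^+)$ has the same form. This map of pairs is an involution, so these terms cancel. This proves (4.6).

Since $|z_{k-w,k-1}-1|\le w\eta\le1/2$, we obtain $z_{i,k}=z_{i,k-1}r_k+O(\eta_1)$, where $r_k=z_{k-w,k}/z_{k-w,k-1}$. Let $\Pi=\max_{0\le i\le k\le N}|r_{i+1}\cdots r_k|$. Iteration gives
$$|z_{i-w+1,k}-z_{i-w+1,i}\,r_{i+1}\cdots r_k|\le CN\eta_1\Pi.$$
Hence $\Pi/2\le1+CN\eta_1\Pi$, so $\Pi\le4$ when $c_K$ is small. Take $i=0$ and $k=N$. □

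For $\tau>0$, define
$$e_I(\tau)=|I|\tau^s\!\int_0^1\!R_I^{s-1}Q_I\min\Big\{\tau R_I,\frac1{\tau R_I}\Big\}du,\qquad e_I^+(\tau)=|I|\tau^s\!\int_0^1\!R_I^{s-1}Q_I\min\{\tau R_I,1\}\,du.$$
For $\tau\le1$ we have $|I|\tau^{s+1}\le e_I\le e_I^+\le\rho|I|\tau^s$.

LEMMA 4.3. *There is $c>0$ such that, if $\tau=\|t\|$ and $|I|\tau^2\le c$, then*
$$\log H_I(t)=p_I(t)+\iota^sA+O(e_I(\tau)),$$
*where $A$ is real and $|A|\le Ce_I^+(\tau)$.*

PROOF. We choose a truncation level and a piece length together, as in Rio [20]. Write $Q=Q_I$ and $R=R_I$, and let $u=\inf\{v:\tau R(v)\le1\}$. By A.2, $u\le1/2$ if $c$ is small. Choose an integer $q$ and a number $M$ with
$$D(u)\le q\le D(u-),\qquad Q(u)\le M\le Q(u-),\qquad\tfrac12\le\tau qM\le1.$$
When $u=0$, the lower bounds are limits from the right and there are no upper bounds. The choice is possible because $\tau R(u)\le1\le\tau R(u-)$, and raising $q$ by one at most doubles $qM$.

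Then $\theta(q)\le u$, and on $(0,u)$ we have $D\ge q$, $Q\ge M$ and $\tau R>1$. Consequently,
$$\sum_{j\in I}E\|W_j\|^r\mathbb 1(\|W_j\|>M)\le|I|\int_0^uQ^r,\qquad|I|\tau^r\int_0^uD^{r-1}Q^r\le\begin{cases}e_I,&1\le r<s,\\e_I^+,&r=s.\end{cases}\tag{4.7}$$

Take $e=t/\tau$ and $Z_J=\tau\sum_{j\in J}V_j^M$. By (4.7), $E|Z_J-t'\Sigma_J|\le e_I$ for $J\subset I$. Use pieces of length $q$, with $K=2s+2$. For every piece or window $J$ we have $|Z_J|\le w+1$ and, by (4.5), $E|Z_J|\le C\sqrt\tau$. Apply Lemma 4.2 to $\zeta_k=\exp(\iota Z_{B_k})$. Here $E_0\le2|I|\tau Mu+C|I|\tau^{s+1}\le Ce_I$, so
$$H_I(t)=\exp(\Delta\log z)+O(e_I).\tag{4.8}$$

For a window $J$, Taylor's formula for $y\mapsto\log Ee^{\iota yZ_J}$ gives
$$\log z(J)=\sum_{r=1}^{K-1}\frac{\iota^r}{r!}\mathcal K_r(Z_J)+O(EZ_J^K).\tag{4.9}$$
Put $l_r(J)=\tau^r\sum_{j\in J}\int_0^1(D\wedge q)^{r-1}(Q_j\wedge M)^r$. Lemma 4.1 gives $|\mathcal K_r(Z_J)|\le Cl_r(J)$ for $r\ge2$. Also $l_2(J)\le C\tau$, and $l_r^{K/r}\le l_2^{K/2}+l_K$ for $2\le r\le K$ by Hölder's inequality. Therefore
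$$EZ_J^K\le C\sum_{r=1}^K|\mathcal K_r(Z_J)|^{K/r}\le C\big(|EZ_J|+\tau^{s+1}+l_K(J)\big).$$
For $r>s$, (4.3) yields $l_r(I)\le|I|\tau\int_0^1Q\min\{1,\tau R\}^{r-1}\le e_I$. Each index lies in boundedly many windows. Hence the remainders in (4.9), the terms with $r=1$, and the terms with $r>s$ together contribute $O(e_I)$ to $\Delta\log z$.

For $2\le r\le s$, compare $\Delta\mathcal K_r(Z_\cdot)$ with $\mathcal K_r(t'\Sigma_I)$. Use Lemma 4.1(ii) for tuples of gap less than $q$. For the other tuples, use Lemma 4.1(i) at both levels $M$ and $\infty$. The difference is real and at most
$$C|I|\tau^r\Big(q^{r-1}\int_0^uQ^r+\int_0^uD^{r-1}Q^r\Big)\le C|I|\tau^r\int_0^uD^{r-1}Q^r.$$
By (4.7), $\Delta\log z=p_I(t)+\iota^sA+O(e_I)$ with $A$ as stated. This quantity is $O(|I|\tau^2)$, so we may take logarithms in (4.8). □

Fix an even Schwartz probability density $\varphi$ such that $\hat\varphi$ vanishes for $\|t\|\ge3$ and is positive for $\|t\|\le2$. For instance, take $\hat\varphi$ to be the normalized self-convolution of a suitable radial bump function. Fix also an even Schwartz function $\chi$ with $\hat\chi=1$ for $\|t\|\le1$ and $\hat\chi=0$ for $\|t\|\ge2$. Write $\varphi_T(x)=T^d\varphi(Tx)$, and define $\chi_T$ likewise.

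LEMMA 4.4. $\ \|(\mu-\Psi)*\varphi_{T_0}\|_s+\|(\mu-\Psi)*\chi_{T_0}\|_s\le CL$.

PROOF. Since $\chi$ is the convolution of $\varphi$ with a Schwartz function, it suffices to treat $\varphi$. Cut $[1,b]$ into $N\asymp b^{4\epsilon}$ pieces of length $h=\lceil b^{1-4\epsilon}\rceil$. Put $K=\lceil2s/\epsilon\rceil$, $Z_k=\Sigma_{B_k}/\sigma$ and $p(t)=p_{[1,b]}(t/\sigma)$. For each piece or window $J$, Lemma 4.3 gives
$$|\log H_J(t/\sigma)-p_J(t/\sigma)|\le CN^{-1}L(1+\|t\|)^{s+1},\qquad\|t\|\le3T_0.\tag{4.10}$$

*Step 1: large pieces are rare.* For bounded $t$ we have $p_{B_k}(t/\sigma)=O(1/N)$. By (4.10), $H_{B_k}(t/\sigma)$ is then within $CL/N$ of a polynomial of degree less than $sK$. Let $e$ be a coordinate vector and $0\le y\le1$. The quantity $E(1-\cos(ye'Z_k))^{sK}$ is a constant multiple of a central difference of order $2sK$ of this characteristic function. Such a difference annihilates the polynomial, so the quantity is $O(L/N)$. Integrating over $y$ and summing over $e$ gives
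$$P(\|Z_k\|>1)\le CL/N.\tag{4.11}$$

*Step 2: discarding them.* Let $\psi(x)=1\wedge(2-\|x\|)_+$, and define
$$\bar\mu(A)=E\Big[\mathbb 1(S_n\in A)\prod_k\psi(Z_k)\Big].$$
Note that $\bar\mu\le\mu$. For $\|t\|\le3T_0$, apply Lemma 4.2 with $\zeta_k=\psi(Z_k)e^{\iota t'Z_k}$ and $\eta=Cb^{-\epsilon}$. By (4.1), $E_0\le Cb^{1-s+4s\epsilon}$. For all $t\in\mathbb R^d$, define
$$G(t)=\Delta\Big(-\sum_{i=1}^K\frac{(1-z)^i}i\Big)-p(t).$$
For $\|t\|\le3T_0$ we have $\Delta\log z=p+G+O(b^{-s})$. On the same range,
$$|G(t)|\le CL(1+\|t\|)^{s+1}.\tag{4.12}$$
Indeed, $z(J)=H_J(t/\sigma)+O(L/N)$ by (4.11). In view of (4.10), it remains to bound the tuples omitted from $\Delta p_\cdot(t/\sigma)$. These have gap at least $h$. At order $r$ they contribute at most
$$C\|t\|^rb^{1-r/2}\int_0^{\theta(h)}R_{[1,b]}^{r-1}Q_{[1,b]}\,du\le C\|t\|^rL,$$
because $R_{[1,b]}>h\ge\sqrt b$ on the range of integration. This proves (4.12). The right side of (4.12) is bounded for $\|t\|\le3T_0$, and so is $p(t)+t'\Xi_nt/2$. Thus
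$$\hat{\bar\mu}(t)=e^{p(t)+G(t)}+O(b^{1-s+4s\epsilon}),\qquad\|t\|\le3T_0.\tag{4.13}$$

For $\|t\|>3T_0$, we have $|G(t)|\le C(N+\|t\|^s)$ and $L\|t\|^K\ge1$. Hence $|G(t)|\le CL(1+\|t\|)^{K+s+4}$ everywhere. Moreover, $G$ is the Fourier transform of a distribution supported in the fixed ball of radius $2(w+1)K$. So $G$ equals its convolution with a fixed Schwartz function. Differentiating this convolution gives, for every multi-index $\nu$,
$$|\partial^\nu G(t)|\le C_\nu L(1+\|t\|)^{K+s+4}.\tag{4.14}$$

*Step 3: a one-sided bound.* Taylor's formula in the variable $u$ of the definition of $P_{r,n}$ gives, for $\|t\|\le3T_0$,
$$|\partial^\nu(e^p-\hat\Psi)|\le C_\nu b^{-(s-1)/2}e^{-\kappa\|t\|^2/4},\qquad|e^p-\hat\Psi|\le Cb^{-(s-1)/2}\|t\|^{s+1}.\tag{4.15}$$
With (4.12) and (4.14), this yields $|\partial^\nu(e^{p+G}-\hat\Psi)|\le C_\nu Le^{-\kappa\|t\|^2/4}$. Multiply (4.13) by $\hat\varphi(t/T_0)$ and invert, integrating by parts in the main term. Since $(4s+d)\epsilon\le1/2$ and $s\geq3$,
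$$|(\bar\mu-\Psi)*\varphi_{T_0}(x)|\le CL\big[(1+\|x\|)^{-s-d-1}+b^{-1/2}\big].\tag{4.16}$$

Let $g=(\mu-\Psi)*\varphi_{T_0}$. As $\mu\ge\bar\mu$, the negative part $g_-$ is bounded by the right side of (4.16). It is also bounded by $|\Psi|*\varphi_{T_0}$, whose weighted integral over $\|x\|>\log b$ is negligible. Using the first bound inside this radius and the second outside, we get
$$\int(1+\|x\|^s)\,g_-\,dx\le CL.\tag{4.17}$$

*Step 4: the positive part.* By (4.15), all moments of $g$ up to order $s$ vanish. Since $|g|=g+2g_-$, it remains to show that $\int|x_i|^sg\,dx=O(L)$ for each $i$. For even $s$ this integral is zero; even moments are used similarly in [7].

Let $s$ be odd. Subtract from $\cos(yx_i)$ its Taylor polynomial of degree $s-1$, and integrate against $y^{-s-1}dy$. The remainder has constant sign, and we obtain
$$\int|x_i|^sg\,dx=c_s\int_0^\infty\operatorname{Re}\hat g(ye)\,y^{-s-1}dy,$$
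where $e$ is the $i$th coordinate vector. The range $y\ge c$ contributes $O(L)$, because $|\hat g|\le2\int g_-$. For $y\le c$, use Lemma 4.3 with $I=[1,b]$. There $\iota^sA$ is purely imaginary and $|A|\le CLy^s$. Together with (4.15), this gives
$$|\operatorname{Re}\hat g(ye)|\le C\big[e_I(y/\sigma)+Ly^{s+1}\big].$$
Finally, $\int_0^x\min\{v,1/v\}\,dv/v\le2\min\{1,x\}$. By Fubini's theorem, $\int_0^1e_I(y/\sigma)y^{-s-1}dy\le CL$. □

LEMMA 4.5. *Let $h=h_n\to\infty$ be integers. For every $k$, uniformly over $\|t\|^2h\le4b^{1-2\epsilon}$,*
$$|\hat\mu(t)|\le e^{-\kappa\|t\|^2/4}+C_k\big[bh^{-1}\theta(h)+b^{-k}\big].$$

PROOF. Use Lemma 4.2 with pieces of length $h$, $\zeta_i=\exp(\iota t'\Sigma_{B_i}/\sigma)$, $\eta=Cb^{-\epsilon}$ and $K$ large. If $E_0>c_K$, the claim is trivial. By Lemma 4.3 and (4.5), each window satisfies
$$\log z(J)=-\tfrac12\operatorname{Var}(t'\Sigma_J/\sigma)+O(|J|\,\|t\|^3\sigma^{-3}).$$
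By Lemma 4.1 and A.2, the pairs omitted by $\Delta$ contribute $O(\|t\|^2/h)$. Thus $\Delta\log z=-t'\Xi_nt/2+o(\|t\|^2)$, and A.1 completes the proof. □

We shall use the following inequality of Dehling and Philipp [4, Lemma 2.2]. Let $F$ and $G$ take values in the unit ball of a separable real Hilbert space, and let them be measurable with respect to $\sigma$-fields whose strong mixing coefficient is $\alpha$. Then, with an absolute constant $C$,
$$|E\langle F,G\rangle-\langle EF,EG\rangle|\le C\alpha.\tag{4.18}$$

LEMMA 4.6. *Assume also A.3–A.5, and put $T=\lambda_n^{1/2}b^\epsilon$. There is a positive measure $\mu_1$ of mass at most $CLb^{-1/2}$ such that*
$$\int_{T\le\|t\|\le\sigma b^a}|\hat\mu(t)-\hat\mu_1(t)|\,dt\le Cb^{-s}.$$

PROOF. Let $r=m_n+\lceil b^\epsilon\rceil$ and
$$n_0=\lceil4(s+ad+d)\rceil,\quad n_1=\lceil\log^2b\rceil,\quad n_2=\Big\lfloor\frac b{20r3^{n_0}n_1}\Big\rfloor,\quad N=3^{n_0}n_1n_2.$$
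The sites $j_p=\lceil b/4\rceil+10r(p-1)$, $1\le p\le N$, lie in $[b/4,3b/4]$. Put $B_p=[j_p-m_n,j_p+m_n]$ and $\mathcal T=\{t:T/\sigma\le\|t\|\le b^a\}$.

*Step 1: conditioning, as in* [7, 15]. Replace each $W_i$ by $E(W_i\mid\mathcal F_{[i-r,i+r]})$. By A.3 the total $L^1$ error is negligible. Let $A_p$ be the sum of the new variables over $|i-j_p|\le2r$, and let $A_0$ be the sum of the remaining ones. Let $\nu_p$ be the conditional law of $A_p$ given $\mathcal F_{[j_p-4r,j_p+4r]\setminus B_p}$.

Condition A.4 extends from indicators to bounded variables by integration over level sets. Hence $E(e^{\iota t'A_p}\mid\mathcal F_{B_p^c})-\hat\nu_p(t)$ is negligible in $L^1$. The objects $A_0$, $A_{p'}$ and $\nu_{p'}$ with $p'\ne p$ are $\mathcal F_{B_p^c}$-measurable. Replacing the factors one at a time therefore shows that
$$\hat\mu(\sigma t)-E\Big[e^{\iota t'A_0}\prod_{p=1}^N\hat\nu_p(t)\Big]\quad\text{is negligible, uniformly over }\|t\|\le b^a.\tag{4.19}$$
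For the same reasons, (2.2) gives $E|\hat\nu_p(t)|\le1-\kappa/2$ for $d_n\le\|t\|\le b^a$.

*Step 2: a fixed frequency.* Let $t\in\mathcal T$ and $k=\lceil d_n/\|t\|\rceil$. Then $d_n\le\|kt\|\le b^a$ and $2k^2\le Cb^{1-2\epsilon}/m_n\le n_2$. Put $y_p=1-|\hat\nu_p(kt)|$. Every characteristic function satisfies $1-|\hat\nu(kt)|^2\le k^2(1-|\hat\nu(t)|^2)$. It follows that
$$|\hat\nu_p(t)|\le e^{-y_p/n_2},\qquad Ee^{-y_p}\le1-\kappa/4.$$
Let $V$ be a set of $n_1n_2$ consecutive values of $p$. Split it into $n_2$ progressions of step $n_2$. Apply Hölder's inequality across the progressions, and then mixing within each one. By (4.1),
$$E\prod_{p\in V}|\hat\nu_p(t)|\le(1-\kappa/4)^{n_1}+4n_1\alpha(2rn_2)\le Cb^{1-s}n_1^s=:\beta_n.\tag{4.20}$$

*Step 3: all frequencies at once.* Starting from $\{1,\dots,N\}$, remove middle thirds $n_0$ times. This gives a binary tree whose leaves consist of $n_1n_2$ consecutive indices. For a node $v$, let $g_v(t)$ be the product of the $|\hat\nu_p(t)|$ over all $p$ in the leaves below $v$. Put
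$$I_v=\int_{\mathcal T}g_v\,dt,\qquad F_v=g_v/\sqrt{I_v}\in L^2(\mathcal T),$$
with $F_v=0$ if $I_v=0$. Since $0\le g_v\le1$, we have $\|F_v\|\le1$. The Cauchy–Schwarz inequality and (4.20) give
$$\|EF_v\|^2\le\int_{\mathcal T}Eg_v(t)\;E\big[g_v(t)/I_v;\ I_v>0\big]\,dt\le\beta_n.$$

The two children $v',v''$ of a node depend on $\sigma$-fields at distance at least $cb$. By (4.18) and (4.1), $E\langle F_{v'},F_{v''}\rangle\le C\beta_n$. These inner products are nonnegative, and there are boundedly many of them. So all of them are at most $b^{-1/4}$ outside an event $\Omega_1$ with
$$P(\Omega_1)\le Cb^{1/4}\beta_n\le Cb^{3/2-s}\le CLb^{-1/2}.$$
Now $I_v=\langle F_{v'},F_{v''}\rangle\sqrt{I_{v'}I_{v''}}$. Induction from the leaves gives $I_{\rm root}\le Cb^{ad-n_0/4}\le Cb^{-s-d}$ outside $\Omega_1$.

Let $\mu_1$ be the expectation, restricted to $\Omega_1$, of the random measure $\nu_1*\dots*\nu_N$ translated by $A_0$. The lemma follows from (4.19) and the change of variable $t\mapsto\sigma t$. □

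PROOF OF THEOREM 2.2. (i) Let $U'$ be independent of $S_n$, with density $\varphi_{T_0}$. Then $E(1+\|U'\|^s)\mathbb 1(\|U'\|>1/2)$ is negligible. The left side in (i) is therefore at most $C\int_{\|y\|>x-1/2}(1+\|y\|^s)\,\mu*\varphi_{T_0}(y)\,dy$. Replace $\mu$ by $\Psi$ using Lemma 4.4, and use the same tail bound on $U'$ once more.

(ii) Decreasing $\kappa$ makes $\epsilon$ as small as we wish. Put $T=b^{1/2-2\epsilon}$. By Lemma 4.5 with $h=\lfloor b^{2\epsilon}\rfloor$, the function $(\mu-\Psi)*(\chi_T-\chi_{T_0})$ is uniformly negligible. Let $f_1(x)=f(x)\hat\chi(x/\log b)$. Lemma 4.4 then gives $\int f_1*\chi_T\,d(\mu-\Psi)=O(L)$. All moments of $\chi$ of positive order vanish, so Taylor's formula gives $\|f_1-f_1*\chi_T\|_\infty\le C(\log b)^CT^{1-s}$. By (i), $f-f_1$ contributes $O(L)$. □

PROOF OF THEOREM 2.1. Take $T$ and $\mu_1$ from Lemma 4.6, and let $\nu=\mathcal L(b^{-a}U)$. Write
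$$\mu-\Psi=(\mu-\Psi)*\chi_{T_0}+(\mu_1-\mu_1*\chi_T)+\mu_2,\tag{4.21}$$
where
$$\hat\mu_2=\hat\mu\,(\hat\chi_T-\hat\chi_{T_0})+(\hat\mu-\hat\mu_1)(1-\hat\chi_T)-\hat\Psi\,(1-\hat\chi_{T_0}).$$
Apply Lemma 4.5 with $h=\lfloor b^{1-4\epsilon}/\lambda_n\rfloor$. By (2.3),
$$\int_{T_0\le\|t\|\le2T}|\hat\mu|\,dt\le C\lambda_n^{1+d/2}b^{(d+4)\epsilon}\theta(h)+Cb^{-s}\le CLb^{-\kappa/2}.$$
The integrals of $|\hat\Psi|$ over $\|t\|\ge T_0$ and of $|\hat\nu|$ over $\|t\|>\sigma b^a$ are negligible. With Lemma 4.6, this shows that $\mu_2*\nu$ has a density bounded by $CLb^{-\kappa/2}$.

Convolve (4.21) with $\nu$, and integrate $1+\|x\|^s$ against the variation over $\|x\|\le\log b$. The first term gives $O(L)$ by Lemma 4.4. The other two give $O(Lb^{-\kappa/2}(\log b)^{s+d})$. The region $\|x\|>\log b$ contributes $O(L)$ by Theorem 2.2(i). Thus $\|(\mu-\Psi)*\nu\|_s\le CL$. Since $EU=0$, we also have $\|\Psi*\nu-\Psi\|_s\le Cb^{-2a}\le CL$. This proves (2.4).

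Let $f^+(x)=\sup_{\|y\|<b^{-a}}f(x+y)$, which is lower semicontinuous. Then $f(S_n)\le f^+(S_n+b^{-a}U)$, $M_{f^+}\le CM_f$ and $0\le f^+-f\le\omega_f(\cdot\,;b^{-a})$. So (2.4) gives the upper bound in (2.5). Replacing $f$ by $-f$ gives the lower bound. □

PROOF OF COROLLARY 3.1. (i) By (3.1), $D(u)\le C(1+\ell^{-1}\log(1/u))$. On the set where $Q_I(u)\le u^{-1/(2s+2)}$, we have $R_I^sQ_I\le C(1+\log(1/u))^su^{-1/2}$. This set contributes $O(1)$ to A.2 and $O(b^{-1/2})$ to the integral in (2.1). Elsewhere $R_I\le CQ_I(1+\ell^{-1}\log Q_I)$. Since $Q_I$ is the quantile function of the average law of the $\bar W_j$, $j\in I$, the bounds follow.

(ii) Under the hypotheses of [15], $\ell\ge\kappa\log n$, $\log b\asymp\log n$ and $E\bar W_j^s(\log\bar W_j)^{2s^2}\le C$. On $\{\bar W_j\le b^{1/4}\}$ we have $\Gamma_j\le C\bar W_j$, so this event contributes $O(b^{-1/4})$ to the expectation in (i). On its complement,
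$$\bar W_j\Gamma_j^{s-1}\le C\bar W_j^s(\log\bar W_j/\log n)^{2s^2}.$$
This gives A.2 and the bound on $L_n$. Conditions A.1, A.3 and A.4 follow directly from C.1–C.3 and C.5.

It remains to check A.5. The conditioning field in C.6 at site $j$ contains $\mathcal F_{[j-m_n,j+m_n]^c}$. Each $W_i$ with $|i-j|>m_n$ is within $Ce^{-cm_n\ell}$ in $L^1$ of a variable measurable for that field. This error is negligible, because $m_n\to\infty$ in C.6. So C.6 implies (2.2) with a smaller $\kappa$. The bound on $\lambda_n$ is part of C.6, and (2.3) follows from (3.1). □

PROOF OF COROLLARY 3.2. The projection is 1-Lipschitz, so it at most doubles $\delta$ and $\theta$. Let $S_n^*=\sigma^{-1}\sum_jW_j^*$. Then $\|S_n-S_n^*\|_{L^2}\le Cb^{1/2-(s-2)}\to0$. Outside an event of probability $O(b^{1-2s})$, the two sums differ by a constant vector of size $O(b^{1/2-2(s-1)})$. Hence A.1 and A.3–A.5 pass to $\{W_j^*\}$ with a smaller $\kappa$. Since $\ell^{-1}\log_+\|W_j^*\|$ is bounded, Corollary 3.1(i) and Theorem 2.1 give the expansion for $S_n^*$. The exceptional event and the shift change it by $o(b^{-(s-2)/2})$. □

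PROOF OF COROLLARY 3.3. For $m\le b$ we have $m\ell\ge cm^{1/(1-\beta)}$, so $\theta(m)\le C(m+1)^{-\gamma/(1-\beta)}$. Choose $s'\in(s,p\wedge(s+1))$ with $\gamma(1-s'/p)>(1-\beta)(s'-1)$. By Hölder's inequality,
$$\int_0^1R_I^{s'-1}Q_I\,du\le C\sum_{m\ge0}(m+1)^{s'-2}\theta(m)^{1-s'/p}\le C.$$
This gives A.2. Since $\min\{1,x\}\le x^{s'-s}$, it also gives $L_n\le Cb^{-(s'-2)/2}$. □

## REFERENCES

[1] Bhattacharya, R. N. and Ranga Rao, R. (1986). *Normal Approximation and Asymptotic Expansions*. Krieger.

[2] Davydov, Yu. A. (1973). Mixing conditions for Markov chains. *Theory Probab. Appl.* **18** 312–328.

[3] Dedecker, J. and Rio, E. (2008). On mean central limit theorems for stationary sequences. *Ann. Inst. H. Poincaré Probab. Statist.* **44** 693–726.

[4] Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. *Ann. Probab.* **10** 689–701.

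[5] Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. *Ann. Inst. H. Poincaré Probab. Statist.* **30** 63–82.

[6] Fernando, K. and Liverani, C. (2021). Edgeworth expansions for weakly dependent random variables. *Ann. Inst. H. Poincaré Probab. Statist.* **57** 469–505.

[7] Götze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. *Z. Wahrsch. Verw. Gebiete* **64** 211–239.

[8] Hafouta, Y. (2025). Non-uniform Edgeworth expansions for weakly dependent random variables and their applications. arXiv:2511.06414.

[9] Heinrich, L. (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. *Z. Wahrsch. Verw. Gebiete* **60** 501–515.

[10] Jensen, J. L. (1989). Asymptotic expansions for strongly mixing Harris recurrent Markov chains. *Scand. J. Statist.* **16** 47–63.

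[11] Jirak, M. (2026). Optimal nonuniform Berry–Esseen bound with sharp weak dependence. arXiv:2612.00524.

[12] Jirak, M., Wu, W. B. and Zhao, O. (2020). Sharp connections between Berry–Esseen characteristics and Edgeworth expansions for stationary processes. arXiv:2007.05717.

[13] Lahiri, S. N. (1993). Refinements in asymptotic expansions for sums of weakly dependent random vectors. *Ann. Probab.* **21** 791–799.

[14] Lahiri, S. N. (1996). Asymptotic expansions for sums of random vectors under polynomial mixing rates. *Sankhyā Ser. A* **58** 206–224.

[15] Lahiri, S. N. (2007). Asymptotic expansions for sums of block-variables under weak dependence. *Ann. Statist.* **35** 1324–1350. arXiv:math/0606739.

[16] Lahiri, S. N. (2010). Edgeworth expansions for Studentized statistics under weak dependence. *Ann. Statist.* **38** 388–434.

[17] Liu, T. and Austern, M. Wasserstein-$p$ bounds via cumulant-based Edgeworth expansion for $\alpha$-mixing random fields. arXiv:2309.07031.

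[18] Malinovskii, V. K. (1987). Limit theorems for Harris Markov chains. I. *Theory Probab. Appl.* **31** 269–285.

[19] Petrov, V. V. (1975). *Sums of Independent Random Variables*. Springer.

[20] Rio, E. (2017). *Asymptotic Theory of Weakly Dependent Random Processes*. Springer.

[21] Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25** 790–809.
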